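\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ev}{\mathrm{E}}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Airyb}{\operatorname{Airy}_{\beta}}
\newcommand{\Bessel}{\operatorname{Bessel}}
\newcommand{\Lag}{\mathrm{Laguerre}}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\ma}[1]{\mathbf{#1}}

\title{A short proof of the soft edge limit of the Laguerre beta-ensemble at the lower edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

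\begin{abstract}
Li, Valk\'o and Xu proved that the smallest points of the size $n$ Laguerre beta-ensemble with parameter $a_n$ converge, after scaling, to the $\Airyb$ process if $a_n\to\infty$ and $a_n/n\to0$. We give a short proof that treats all growth rates together and needs only $a_n\to\infty$. We replace the Dumitriu--Edelman matrix with a symmetric form of a random recurrence of Forrester and Rains. The resulting tridiagonal matrix has independent entries, and elementary moment bounds reduce the theorem to the convergence criterion of Ram\'irez, Rider and Vir\'ag.
\end{abstract}

\section{Introduction}

Fix $\beta>0$. For $n\ge1$ and $a>-1$, let $\Lag_{n,\beta,a}$ be the law of $n$ points in $\R_+$ with joint density proportional to
\[
\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_{k=1}^n\lambda_k^{\frac\beta2(a+1)-1}e^{-\frac\beta2\lambda_k}.
\]
We list the points in increasing order. For large $n$ they fill out the Marchenko--Pastur interval, whose endpoints are $(\sqrt{n+a}\pm\sqrt n)^2$. This paper concerns the points near the lower endpoint when $a=a_n$ grows with $n$.

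The soft edge limit is the process $\Airyb$ of eigenvalues of the stochastic Airy operator
\[
-\frac{d^2}{dx^2}+x+\frac2{\sqrt\beta}B'_x
\]
on $\R_+$ with a Dirichlet condition at $0$, where $B$ is a standard Brownian motion. Almost surely these eigenvalues form a sequence increasing to infinity \cite{RRV}. We write $\Rightarrow\Airyb$ if, for every $r$, the $r$ smallest points converge jointly in law to the $r$ smallest points of $\Airyb$. This implies convergence in law as point processes.

Ram\'irez, Rider and Vir\'ag \cite{RRV} proved that $\Airyb$ is the limit at the upper edge for every sequence $a_n>-1$. As noted in \cite{LVX}, their argument also works at the lower edge if $\liminf a_n/n>0$. For constant $a$, Ram\'irez and Rider found a different limit at the lower edge.

\begin{thmx}[Hard edge limit, \cite{RR}]\label{thm:hard}
If $a>-1$ is fixed and $\Lambda_n\sim\Lag_{n,\beta,a}$, then the smallest points of $n\Lambda_n$ converge jointly in law to those of a point process $\Bessel_{\beta,a}$.
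\end{thmx}

Between these regimes, Deift, Menon and Trogdon \cite{DMT} treated $\beta=2$ with $a_n$ of order $\sqrt n$. The whole intermediate range was settled by Li, Valk\'o and Xu.

\begin{theorem}[Lower edge, $a_n/n\to0$, \cite{LVX}]\label{thm:main}
Suppose that $a_n\to\infty$ and $a_n/n\to0$, and let $\Lambda_n\sim\Lag_{n,\beta,2a_n}$. Then
\[
a_n^{-4/3}n\big(\Lambda_n-(\sqrt{n+2a_n}-\sqrt n)^2\big)\Rightarrow\Airyb .
\]
\end{theorem}

The proof in \cite{LVX} starts from the tridiagonal model of Dumitriu and Edelman \cite{DE}. As explained there, that matrix fails the hypotheses of the general convergence criterion of \cite{RRV} in this regime, and two other arguments are used instead. For $a_n\gg(\log\log n)^3$, the inverse matrix is controlled by a diffusion limit, a martingale analysis of a Riccati recursion, and concentration bounds. For $a_n\le(\log n)^{1/2}$, the matrix is coupled quantitatively to the hard edge operator, and the following result is applied.

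\begin{thmx}[Hard-to-soft transition, \cite{BF,RR,RR2,DLV}]\label{thm:hts}
As $a\to\infty$, $a^{-4/3}(\Bessel_{\beta,2a}-a^2)\Rightarrow\Airyb$.
\end{thmx}

We show that the criterion of \cite{RRV} becomes applicable after a change of matrix model. No hard edge result is needed. Neither is the assumption $a_n/n\to0$, so we prove Theorem~\ref{thm:main} in the following form.

\begin{theorem}[Lower edge, $a_n\to\infty$]\label{thm:all}
Suppose that $a_n\to\infty$, and let $\Lambda_n\sim\Lag_{n,\beta,a_n}$. Then
\[
\frac{(n(n+a_n))^{1/6}}{(\sqrt{n+a_n}-\sqrt n)^{4/3}}\big(\Lambda_n-(\sqrt{n+a_n}-\sqrt n)^2\big)\Rightarrow\Airyb .
\]
\end{theorem}

For $a_n\gg(\log\log n)^3$, the paper \cite{LVX} also proves Hilbert--Schmidt convergence of the inverse of the scaled Dumitriu--Edelman matrix. That is a separate statement about a particular model, and we do not reprove it.

\subsection{Outline of the proof}

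For $u>0$ let $G(u)$ be the law of $\beta^{-1}\chi^2_{\beta u}$, a gamma distribution with mean $u$. Take independent positive random variables
\begin{equation}\label{eq:sY}
s_k\sim G(a+k),\quad 1\le k\le n,\qquad\qquad Y_k\ \text{ with }\ Y_k^2\sim G(n-k),\quad 1\le k<n,
\end{equation}
and put $Y_n=0$. For $\sigma>0$ define
\begin{equation}\label{eq:M}
\ma M(\sigma)=\begin{pmatrix}
\frac{s_1}{\sigma}-\sigma&-Y_1\\
-Y_1&\frac{s_2}{\sigma}-\sigma&\ddots\\
&\ddots&\ddots&-Y_{n-1}\\
&&-Y_{n-1}&\frac{s_n}{\sigma}-\sigma
\end{pmatrix}.
\end{equation}
The values of $\sigma^2$ at which $\ma M(\sigma)$ is singular have law $\Lag_{n,\beta,a}$. This restates a three-term recurrence of Forrester and Rains \cite{FR}. Forrester \cite[Section 3.2]{For} writes that recurrence as a bidiagonal generalized eigenvalue problem, and asks whether the soft edge of the spiked ensemble can be derived from it. Our contribution is its use at the lower edge.

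The advantage of \eqref{eq:M} is that its first diagonal entries have about $\beta a$ degrees of freedom, whereas the first Dumitriu--Edelman variables have about $\beta n$. Suppose that $1\ll a\ll n$ and $\sigma=\sqrt{n+a}-\sqrt n$. Then the top corner of $\sigma\ma M(\sigma)$ is close to $a/2$ times the negative discrete Laplacian, plus the potential $s_k-a$. This potential is $k$ plus independent noise of variance about $2a/\beta$. So the matrix is already a discretization of the stochastic Airy operator, with mesh $(a/2)^{-1/3}$, however slowly $a$ grows.

Moving $\sigma$ within the edge window changes the diagonal by almost a constant. We absorb the error by slightly increasing or decreasing the slope of the potential. This traps the scaled Laguerre points between the eigenvalues of two matrices, both of which satisfy the criterion of \cite{RRV}.

\subsection*{Outline of the rest of the paper}

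Section~\ref{sec:prelim} states the matrix model and the convergence criterion. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:all}. For completeness, the Appendix derives the Forrester--Rains model from the Dumitriu--Edelman model.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Forrester--Rains model}

With the variables \eqref{eq:sY}, define polynomials by $P_{n+2}=0$, $P_{n+1}=1$ and
\begin{equation}\label{eq:rec}
P_k(\lambda)=(s_k-\lambda)P_{k+1}(\lambda)-\lambda Y_k^2P_{k+2}(\lambda),\qquad k=n,\dots,1.
\end{equation}
Then $P_1$ has degree $n$. Expanding tridiagonal determinants along the first row gives $P_1(\sigma^2)=\det(\sigma\ma M(\sigma))$.

\begin{proposition}[{\cite{FR}, see also \cite[Section 3.2]{For}}]\label{prop:FR}
For all $\beta>0$, $n\ge1$ and $a>-1$, the zeros of $P_1$ have law $\Lag_{n,\beta,a}$.
\end{proposition}

A proof is given in the Appendix. We write $e_j(\ma A)$ for the $j$th smallest eigenvalue of a symmetric matrix $\ma A$. By the min-max principle, $e_j$ is monotone with respect to the order of quadratic forms. This gives a standard way of locating the zeros.

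\begin{lemma}\label{lem:count}
The zeros $\lambda_1<\dots<\lambda_n$ of $P_1$ are positive and simple, and for all $\sigma>0$ and $1\le j\le n$,
\[
\lambda_j<\sigma^2\quad\Longleftrightarrow\quad e_j(\ma M(\sigma))<0.
\]
\end{lemma}

\begin{proof}
As $\sigma$ runs through $(0,\infty)$, each diagonal entry of $\ma M(\sigma)$ decreases continuously and strictly from $+\infty$ to $-\infty$, and the other entries are fixed. Hence $e_j(\ma M(\sigma))$ does the same, and it has a unique zero $\sigma_j$. A symmetric tridiagonal matrix with nonzero off-diagonal entries has simple spectrum, so $\sigma_1<\dots<\sigma_n$. The numbers $\sigma_j^2$ are therefore all the zeros of $P_1$.
\end{proof}

\subsection{Convergence to the stochastic Airy operator}

Let $m=m_n\to\infty$ with $m=o(n)$. For each $n$, let $V_{i,k}$, $i=1,2$, $1\le k\le n$, be random variables. Consider the $n\times n$ symmetric tridiagonal matrix $\ma H$ with
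\begin{equation}\label{eq:H}
\ma H_{k,k}=2m^2+V_{1,k},\qquad \ma H_{k,k+1}=-m^2+\tfrac12V_{2,k}.
\end{equation}
Given numbers $\eta_{i,k}$, set for $0\le x\le n/m$
\[
y_i(x)=\frac1m\sum_{k\le xm}V_{i,k},\qquad w_i(x)=\frac1m\sum_{k\le xm}(V_{i,k}-\eta_{i,k}).
\]
The following is Theorem 5.1 of \cite{RRV}, with the growth functions there taken to be $\bar\eta(x)=1+x$ and $\zeta(x)=(1+x)^{1/4}$. See also \cite[Theorem 2.10]{BV}. It places no condition on how fast $m$ diverges.

\begin{thmx}[\cite{RRV}]\label{thm:RRV}
Assume the following.
\begin{enumerate}[(1)]
\item For uniform convergence on compact sets, the processes $y_1$ and $y_2$ are tight, and $y_1+y_2$ converges in law to $\frac{x^2}2+\frac2{\sqrt\beta}B_x$.
\item We have $\eta_{i,k}\ge0$ and $\eta_{2,k}\le2m^2$. There is a tight sequence of random variables $K_n\ge1$ such that, for all $i,k$ and all $x,x'\in[0,n/m]$ with $|x-x'|\le1$,
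\[
\frac{1+k/m}{K_n}-K_n\le\eta_{1,k}+\eta_{2,k}\le K_n\Big(1+\frac km\Big),\qquad |w_i(x')-w_i(x)|^2\le K_n(1+x)^{3/4}.
\]
\end{enumerate}
Then $(e_j(\ma H))_{j}\Rightarrow\Airyb$.
\end{thmx}

For independent entries the hypotheses follow from moment bounds. The argument is essentially the one used for the classical ensembles in \cite{RRV}.

\begin{lemma}\label{lem:crit}
Suppose that for each $n$ the variables $V_{i,k}$ are independent, and that the following hold with a constant $C$ not depending on $n,i,k$.
\begin{enumerate}[(a)]
\item $\ev V_{i,k}\ge0$, $\ \ev V_{2,k}\le2m^2$, and $C^{-1}k/m\le\ev(V_{1,k}+V_{2,k})\le Ck/m$.
\item $\ev(V_{i,k}-\ev V_{i,k})^4\le Cm^2$.
\item For each $T>0$, uniformly in $k\le Tm$,
\[
\ev(V_{1,k}+V_{2,k})=\frac km+o(1),\qquad \frac1m\Var(V_{1,k}+V_{2,k})=\frac4\beta+o(1).
\]
\end{enumerate}
Then $(e_j(\ma H))_{j}\Rightarrow\Airyb$.
\end{lemma}

\begin{proof}
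Take $\eta_{i,k}=\ev V_{i,k}$. The steps of $w_i$ are independent and centered, with fourth moments at most $Cm^{-2}$. Expanding the fourth power and using Doob's inequality gives
\begin{equation}\label{eq:doob}
\ev\max_{k\le j\le l}|w_i(j/m)-w_i(k/m)|^4\le C'\Big(\frac{l-k}m\Big)^2,\qquad 0\le k<l\le n.
\end{equation}
By Kolmogorov's criterion, $w_1$ and $w_2$ are tight. So are $y_1$ and $y_2$, since $0\le\eta_{i,k}\le CT$ for $k\le Tm$. By (c), the mean of $y_1+y_2$ converges to $x^2/2$ uniformly on compact sets. The process $w_1+w_2$ has independent increments, so (b), (c) and Lyapunov's central limit theorem identify its limit as $\frac2{\sqrt\beta}B$. This proves (1).

The bounds on $\eta_{i,k}$ in (2) follow from (a). For an integer $0\le\ell\le n/m$, let $O_\ell$ be the larger of the oscillations of $w_1$ and $w_2$ on $[\ell,\ell+2]\cap[0,n/m]$. By \eqref{eq:doob}, $\ev O_\ell^4$ is bounded uniformly in $\ell$ and $n$. Hence
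\[
Q_n=\sum_\ell(1+\ell)^{-3/2}O_\ell^4
\]
has bounded mean and is tight. If $|x-x'|\le1$ and $\ell=\lfloor\min(x,x')\rfloor$, then $|w_i(x')-w_i(x)|^2\le O_\ell^2\le Q_n^{1/2}(1+x)^{3/4}$. Thus (2) holds with $K_n=1+C+Q_n^{1/2}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:all}}\label{sec:proof}

Throughout this section $a=a_n\to\infty$ and $n$ is large. Constants denoted by $C$ depend only on $\beta$. Set
\[
\sigma_*=\sqrt{n+a}-\sqrt n,\qquad p=\sqrt{\frac n{n+a}},\qquad m=\big(n(1-p)\big)^{1/3},\qquad \eps=m^{-1/4}.
\]
We will use the identities
\begin{equation}\label{eq:id}
a-\sigma_*^2=2\sigma_*\sqrt n,\qquad a+\sigma_*^2=2\sigma_*\sqrt{n+a},\qquad m^3=p\sigma_*\sqrt n,\qquad p^2a=(1+p)m^3.
\end{equation}
Since $p^2a=na/(n+a)$, the last one shows that $m\to\infty$ and $m^3\le\min(n,a)$. The third shows that the scaling factor in Theorem~\ref{thm:all} equals $m^2/(p\sigma_*^2)$. By Proposition~\ref{prop:FR}, we must therefore prove that $(\xi_j)_j\Rightarrow\Airyb$, where
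\[
\xi_j=\frac{m^2}{p}\Big(\frac{\lambda_j}{\sigma_*^2}-1\Big)
\]
and $\lambda_1<\dots<\lambda_n$ are the zeros of $P_1$.

\subsection{Outline of the proof}

For fixed $t\in\R$ and large $n$, let
\[
\sigma(t)=\sigma_*\sqrt{1+tp/m^2},\qquad \ma H(t)=\frac{m^2}{\sqrt n}\,\ma M(\sigma(t)).
\]
Lemma~\ref{lem:count} says that
\begin{equation}\label{eq:count}
\xi_j<t\quad\Longleftrightarrow\quad e_j(\ma H(t))<0.
\end{equation}
By \eqref{eq:id}, the entries at $t=0$ are
\[
\ma H(0)_{k,k}=2m^2+\frac pm(s_k-a),\qquad \ma H(0)_{k,k+1}=-m^2\frac{Y_k}{\sqrt n}.
\]
We make two changes to this matrix: we remove the diagonal noise beyond index $a$, and we tilt the potential. Let $\hat s_k=s_k$ for $k\le a$, and $\hat s_k=\ev s_k=a+k$ for $k>a$. Let $\ma H^+$ and $\ma H^-$ be the matrices \eqref{eq:H} with
\begin{equation}\label{eq:V}
V_{1,k}=\frac pm(\hat s_k-a)\pm\eps\,\frac{pk}m,\qquad V_{2,k}=2m^2\Big(1-\frac{Y_k}{\sqrt n}\Big).
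\end{equation}
These matrices do not depend on $t$, and they have the same off-diagonal entries as $\ma H(t)$.

\begin{proposition}\label{prop:conv}
For either sign, $(e_j(\ma H^\pm))_j\Rightarrow\Airyb$.
\end{proposition}

\begin{proposition}\label{prop:comp}
There are events $\mathcal A_n$ with $\pr(\mathcal A_n)\to1$ such that, for each fixed $t$ and all large $n$,
\[
\ma H^--(t+\eps)\ma I\ \le\ \ma H(t)\ \le\ \ma H^+-(t-\eps)\ma I\qquad\text{on }\mathcal A_n.
\]
\end{proposition}

We prove these in Sections~\ref{sec:moments} and~\ref{sec:comp}, after deducing the theorems from them.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix $r$, and for $j\le r$ let $t_j$ be a real number that is not an atom of the law of the $j$th point of $\Airyb$. By \eqref{eq:count} and Proposition~\ref{prop:comp}, applied at each $t_j$,
\begin{align*}
\pr\big(e_j(\ma H^+)+\eps<t_j\text{ for all }j\le r\big)-o(1)&\le\pr\big(\xi_j<t_j\text{ for all }j\le r\big)\\
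&\le\pr\big(e_j(\ma H^-)-\eps<t_j\text{ for all }j\le r\big)+o(1).
\end{align*}
Since $\eps\to0$, Proposition~\ref{prop:conv} shows that both bounds converge to the joint distribution function of the first $r$ points of $\Airyb$ at $(t_1,\dots,t_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:all} with parameter $2a_n$. If $a_n/n\to0$, then $\sqrt{n+2a_n}-\sqrt n=(1+o(1))a_n/\sqrt n$, so the scaling factor is $(1+o(1))a_n^{-4/3}n$.
\end{proof}

\subsection{Moment computations}\label{sec:moments}

If $Z\sim G(u)$ with $u\ge1$, then
\begin{equation}\label{eq:gamma}
\ev Z=u,\qquad\Var Z=\frac{2u}\beta,\qquad\ev(Z-u)^4\le Cu^2,\qquad\ev\big(\sqrt Z-\ev\sqrt Z\big)^4\le C.
\end{equation}
The last bound follows from the one before it, because $|\sqrt Z-\sqrt u|\le|Z-u|/\sqrt u$. Together with the central limit theorem for $Z$, this also gives $\Var\sqrt Z\to\frac1{2\beta}$ as $u\to\infty$.

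\begin{proof}[Proof of Proposition~\ref{prop:conv}]
The variables \eqref{eq:V} are independent, and we check the conditions of Lemma~\ref{lem:crit}. Using $(\ev Y_k)^2=n-k-\Var Y_k$ and $m^3=(1-p)n$, we get
\[
\ev V_{1,k}=(1\pm\eps)\frac{pk}m,\qquad
\ev V_{2,k}=\frac{2\sqrt n}{\sqrt n+\ev Y_k}\cdot\frac{(1-p)(k+\Var Y_k)}m.
\]
Here $\Var Y_k\le C$. The factor $2\sqrt n/(\sqrt n+\ev Y_k)$ lies in $[1,2]$, and it tends to $1$ uniformly for $k\le Tm$. Also $V_{2,k}\le2m^2$. This proves (a) and the first part of (c).

The variable $V_{1,k}$ is constant for $k>a$. Hence, by \eqref{eq:gamma}, the fourth central moments of $V_{1,k}$ and $V_{2,k}$ are at most $Cp^4a^2/m^4$ and $Cm^8/n^2$ respectively, for all $k$. Since $p^2a\le2m^3$ and $m^3\le n$, this proves (b).

Finally, $Tm=o(\min(n,a))$. So, uniformly for $k\le Tm$,
\begin{align*}
\frac1m\Var V_{1,k}&=\frac{2p^2(a+k)}{\beta m^3}=\frac2\beta(1+p)+o(1),\\
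\frac1m\Var V_{2,k}&=\frac{4m^3}n\Var Y_k=\frac2\beta(1-p)+o(1).
\end{align*}
The sum is $4/\beta+o(1)$, which completes (c).
\end{proof}

\subsection{Comparison of the matrices}\label{sec:comp}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Let
\[
\mathcal A_n=\big\{|s_k-(a+k)|\le m^{-1/2}(a+k)\text{ for all }1\le k\le n\big\}.
\]
By \eqref{eq:gamma} and Markov's inequality,
\[
\pr(\mathcal A_n^c)\le Cm^2\sum_{k\ge1}(a+k)^{-2}\le Cm^2/a\le C/m\to0.
\]
By \eqref{eq:id} we have $pa\ge m^3$, and so $k/a\le m^{-2}\cdot pk/m$. Thus on $\mathcal A_n$, for all $k$,
\begin{equation}\label{eq:good}
\frac pm|s_k-\hat s_k|\le2m^{-1/2}\,\frac{pk}m,\qquad
\Big|\frac{s_k}a-1\Big|\le m^{-1/2}+\frac{2k}a\le2m^{-1/2}\Big(1+\frac{pk}m\Big).
\end{equation}

Write $\sigma=\sigma(t)$. From \eqref{eq:M} and $\sigma^2-\sigma_*^2=tp\sigma_*^2/m^2$, the $k$th diagonal entry of $\ma H(0)-\ma H(t)$ is
\[
\frac{m^2}{\sqrt n}\cdot\frac{\sigma-\sigma_*}{\sigma\sigma_*}\,(s_k+\sigma\sigma_*)=tD_k,
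\qquad D_k=\frac{\sigma_*(s_k+\sigma\sigma_*)}{\sigma(\sigma+\sigma_*)\sqrt{n+a}}.
\]
Below, the implied constants depend only on $t$. Since $\sigma/\sigma_*=1+O(m^{-2})$, the second identity in \eqref{eq:id} gives
\[
D_k=\big(1+O(m^{-2})\big)\frac{s_k+\sigma_*^2}{a+\sigma_*^2},\qquad\text{and hence}\qquad
|D_k-1|=O\Big(m^{-2}+\Big|\frac{s_k}a-1\Big|\Big).
\]
Combining this with \eqref{eq:good}, on $\mathcal A_n$ we have, for all $k$,
\[
\Big|\ma H(t)_{k,k}-\Big(2m^2+\frac pm(\hat s_k-a)-t\Big)\Big|
\le\frac pm|s_k-\hat s_k|+|t|\,|D_k-1|=O(m^{-1/2})\Big(1+\frac{pk}m\Big).
\]
For large $n$ the right side is at most $\eps(1+pk/m)$. This is the required inequality for the diagonal entries. The three matrices agree off the diagonal, so the proposition follows.
\end{proof}

\begin{remark}
It is observed in \cite{LVX} that Theorems~\ref{thm:hard} and~\ref{thm:main} imply Theorem~\ref{thm:hts} by a diagonal argument. There Theorem~\ref{thm:hts} is an input to Theorem~\ref{thm:main}. It is not used here, so the observation now gives another proof of the hard-to-soft transition.
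\end{remark}

\section{Appendix}

We derive Proposition~\ref{prop:FR} from the following result of Dumitriu and Edelman \cite{DE}. Let $\ma L_{n,a}$ be the $n\times n$ upper bidiagonal matrix with independent positive entries on its two diagonals, whose squares have law $G(n+a+1-k)$ at position $(k,k)$ and $G(n-k)$ at position $(k,k+1)$. Then the eigenvalues of $\ma L_{n,a}^\top\ma L_{n,a}$ have law $\Lag_{n,\beta,a}$.

We also use the classical beta-gamma identity. If $d\sim G(u)$, $f\sim G(v)$ and $q\sim G(u+v)$ are independent, then
\begin{equation}\label{eq:bg}
d+f,\quad\frac{qf}{d+f},\quad\frac{qd}{d+f}\qquad\text{are independent, with laws}\quad G(u+v),\ G(v),\ G(u).
\end{equation}
Indeed, $d/(d+f)$ is independent of $d+f$, so exchanging $d+f$ with $q$ preserves the joint law. The refactorization below is one step of Rutishauser's differential qd algorithm, see \cite{FP}. Related manipulations of bidiagonal chi matrices appear in \cite{DF}.

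\begin{proof}[Proof of Proposition~\ref{prop:FR}]
For a square matrix $\ma A$, let $\ma A'$ be $\ma A$ without its first row and column, and set
\[
\pi(\ma A)=\big(\det(\ma A-\lambda\ma I),\ \det(\ma A'-\lambda\ma I)\big).
\]
The empty determinant is $1$. We show by induction on $n$, for all $a>-1$, that $(P_1,P_2)\ed\pi(\ma L_{n,a}^\top\ma L_{n,a})$. For $n=1$ this holds because $s_1\sim G(a+1)$.

Let $n\ge2$. The variables $s_k,Y_k$ with $k\ge2$ form the model \eqref{eq:sY} with parameters $(n-1,a+1)$. We may therefore assume that $(P_2,P_3)=\pi(\ma L^\top\ma L)$, where $\ma L=\ma L_{n-1,a+1}$ is independent of $(s_1,Y_1)$. Let $\ma U$ be the $n\times n$ upper bidiagonal matrix with first row $(\sqrt{s_1},Y_1,0,\dots,0)$ and with $\ma U'=\ma L$. The matrix $(\ma U^\top\ma U)'$ is $\ma L^\top\ma L$ with $Y_1^2$ added to its first entry. Expanding along the first row and using \eqref{eq:rec},
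\[
\det(\ma U^\top\ma U-\lambda\ma I)=(s_1-\lambda)(P_2+Y_1^2P_3)-s_1Y_1^2P_3=P_1.
\]
Since $(\ma U\ma U^\top)'=\ma L\ma L^\top$, it follows that $\pi(\ma U\ma U^\top)=(P_1,P_2)$. It remains to show that $\ma U\ma U^\top\ed\ma L_{n,a}^\top\ma L_{n,a}$.

Write $q_k=\ma U_{k,k}^2$ and $f_k=\ma U_{k,k+1}^2$, with $f_n=0$. These variables are independent, with $q_1\sim G(a+1)$, and with $f_k\sim G(n-k)$ and $q_{k+1}\sim G(n+a+1-k)$ for $1\le k<n$. Starting from $d_1=q_1$, define
\[
x_k=d_k+f_k,\qquad z_k=\frac{q_{k+1}f_k}{x_k},\qquad d_{k+1}=\frac{q_{k+1}d_k}{x_k},\qquad1\le k<n,
\]
and put $x_n=d_n$ and $z_0=0$. Apply \eqref{eq:bg} for $k=1,\dots,n-1$ in turn, with $u=a+1$ and $v=n-k$. At each step, $d_{k+1}$ has law $G(a+1)$ and is independent of $x_1,z_1,\dots,x_k,z_k$ and of the variables not yet used. Hence $x_1,z_1,\dots,z_{n-1},x_n$ are independent, with $x_k\sim G(n+a+1-k)$ and $z_k\sim G(n-k)$.

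We may thus take $\sqrt{x_k}$ and $\sqrt{z_k}$ as the diagonal and superdiagonal entries of $\ma L_{n,a}$. By construction,
\[
x_k+z_{k-1}=q_k+f_k\quad(1\le k\le n),\qquad x_kz_k=f_kq_{k+1}\quad(1\le k<n).
\]
These equations say that $\ma L_{n,a}^\top\ma L_{n,a}=\ma U\ma U^\top$.
\end{proof}

\end{document}
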